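\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Exact smoothness conditions for basis properties]{Exact smoothness conditions for basis properties of self-adjoint operator functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
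We determine how smooth a self-adjoint operator function with the Virozub--Matsaev property must be for its eigenvectors to be complete, or to form a Riesz basis. Consider the class of such functions whose first derivative has modulus of continuity $\omega$. Completeness, and the existence of a factorisation $T(t)=W(t)(t-Z)$, hold in this class if and only if $\int_0^1\omega(h)^2\,dh/h<\infty$. The Riesz basis property, and the similarity of $Z$ to a self-adjoint operator, hold if and only if $\int_0^1\omega(h)\,dh/h<\infty$. In particular, the conjecture that continuity suffices for completeness is false, even for continuously differentiable and uniformly increasing functions. Applications are given to block operator matrices with two unbounded diagonal entries, to energy-dependent potentials, and to magnetohydrodynamics.
\end{abstract}
\maketitle

\section{Introduction}

In what follows $\cH$ is a separable complex Hilbert space, and $T$ is a function on an interval $[\alpha,\beta]$ whose values are bounded self-adjoint operators in $\cH$. We study the eigenvalue problem $T(\lambda)x=0$. The spectrum $\sigma(T)$ is the set of $t$ for which $T(t)$ is not invertible, and $\rho(T)$ is its complement. We write $X\gg0$ if $X$ is uniformly positive, and $\cL_\Delta(X)$ for the spectral subspace of $X$ associated with a set $\Delta$. We call $T$ \emph{admissible} if it is continuously differentiable in norm, if
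\begin{equation}\label{ends}
T(\alpha)\ll0\ll T(\beta),
\end{equation}
and if the Virozub--Matsaev condition holds: there are $\eps,\delta>0$ such that, for all $t\in[\alpha,\beta]$ and all unit vectors $x$,
\begin{equation}\label{VM}
|\langle T(t)x,x\rangle|<\eps\quad\Longrightarrow\quad\langle T'(t)x,x\rangle>\delta.
\end{equation}
The model is $T(t)=t-A$, and the question is how much of the spectral theorem survives. The classical way to answer it is through a \emph{factorisation}
\begin{equation}\label{fact}
T(t)=W(t)(t-Z),\qquad t\in[\alpha,\beta],
\end{equation}
where $W$ is norm continuous with invertible values and $\sigma(Z)\subset(\alpha,\beta)$; see the monograph \cite{Mar}. The operator $Z$ then has the same spectrum and eigenvectors as $T$.

Virozub and Matsaev \cite{VM} proved that an analytic admissible function has a factorisation with $Z$ similar to a self-adjoint operator. If the spectrum is countable, this gives a Riesz basis of eigenvectors. Markus and Matsaev \cite{MM} replaced analyticity by finite smoothness, namely Dini continuity of the second derivative. Further results on non-analytic functions are in \cite{ADS}, \cite{H07}, \cite{HUC} and \cite{LLMT}. It has been conjectured that no smoothness is needed. In the form recorded in \cite[Section 1]{HUC}, the conjecture concerns a continuous $T$ which satisfies \eqref{ends}, is Fredholm except at one point, and is such that $\langle T(\cdot)x,x\rangle$ has exactly one zero for each $x\ne0$. It asserts that the eigenvectors form a Riesz basis, or at least are complete. For the positive answer in finite dimensions see \cite{H08}. To our knowledge, both the conjecture and the question of the least sufficient smoothness have remained open.

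We settle both. A \emph{modulus} is a continuous, concave, non-decreasing function $\omega:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. We write $T\in C^{1,\omega}$ if $\|T'(t)-T'(s)\|\le\mathrm{const}\cdot\omega(|t-s|)$. Our main results are Theorems \ref{main1} and \ref{main2}. The first states that factorisation, and completeness for countable spectrum, hold for all admissible $T\in C^{1,\omega}$ \emph{if and only if}
\begin{equation}\label{D2}
\int_0^1\frac{\omega(h)^2}{h}\,dh<\infty.
\end{equation}
The second states that similarity of $Z$ to a self-adjoint operator, and the Riesz basis property for countable spectrum, hold for all admissible $T\in C^{1,\omega}$ \emph{if and only if}
\begin{equation}\label{D1}
\int_0^1\frac{\omega(h)}{h}\,dh<\infty.
\end{equation}
If $\omega(h)=(\log1/h)^{-p}$ for small $h$, the two conditions read $p>1/2$ and $p>1$.

In Section 2 we construct $Z$ for every admissible function. The starting point is that the spectral function of $T$ should solve the degenerate differential equation $T(t)u'(t)=0$. After multiplication by a scalar function this is a symmetric positive system in the sense of Friedrichs \cite{F}, and we solve it by his energy and mollifier method. In Sections 3 and 4 we compare $Z$, on every dyadic scale, with the self-adjoint operators defined by the tangents of $T$. This proves that \eqref{D2} and \eqref{D1} are sufficient. We also obtain a version without \eqref{ends}, which extends decompositions known for analytic functions \cite{LMM} and for finitely many eigenvalues \cite{LS}. Section 5 contains a counterexample for every modulus which violates \eqref{D2} or \eqref{D1}.

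Section 6 deals with unbounded problems. The first components of the eigenvectors of a self-adjoint matrix $\left(\begin{smallmatrix}A&B\\B^*&C\end{smallmatrix}\right)$ are eigenvectors of its Schur complement. Their Riesz basis property was derived from the existence of a bounded angular operator by Adamjan and Langer \cite{AL}, by Mennicken and Shkalikov \cite{MS}, and by Strauss \cite{S}, whose paper prompted this work. Strauss needs no separation of the spectra of $A$ and $C$, but assumes that $C$ is bounded. We remove that assumption and also obtain a Riesz basis in the energy norm. The function which arises has a Lipschitz derivative, but in general no continuous second derivative. We then treat the problem $(A+V(\lambda))x=\lambda x$, considered for resolvent-like $V$ in \cite{Mot}, with no condition on the gaps between the eigenvalues of $A$. The last section returns to the example from magnetohydrodynamics in \cite{S}.

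\subsection{Reduction to increasing functions}

The following lemma is a variant of Finsler's lemma on pairs of quadratic forms.

\begin{lem}\label{finsler}
If $T\in C^1$ satisfies \eqref{VM}, then there is a smooth scalar function $\varphi>0$ such that $(\varphi T)'\gg0$ on $[\alpha,\beta]$.
\end{lem}
\begin{proof}
Fix $t$. The closure of the numerical range of $T(t)+iT'(t)$ is compact and convex, and by \eqref{VM} it misses the ray $\{-is:s\ge0\}$. Separating the two sets gives $p\in\R$ and $r\ge0$ with $pT(t)+rT'(t)\gg0$. After increasing $r$ slightly and dividing by it, we may take $r=1$. The inequality persists near $t$, so a partition of unity yields a smooth function $p$ with $pT+T'\gg0$ everywhere. Put $\varphi=\exp\int p$.
\end{proof}

Multiplication by $\varphi$ changes neither the eigenvectors, nor the class $C^{1,\omega}$, nor the existence of \eqref{fact} with a given $Z$. We continue $\varphi T$ affinely to $\R$ and absorb a constant into $\omega$. In Sections 2--4 we may therefore assume that
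\begin{equation}\label{stand}
m\le T'(t)\le m^{-1},\qquad\|T'(t)-T'(s)\|\le\omega(|t-s|)\qquad(s,t\in\R)
\end{equation}
for some $m>0$. Any function satisfying \eqref{stand} also satisfies \eqref{ends} on a large enough interval. Unless we say otherwise, the constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $m$, $\omega$ and some fixed cut-off functions. One of these is a smooth $\chi:\R\to[0,1]$ which is supported in $[-1,1]$ and equals $1$ on $[-\frac12,\frac12]$. For any $r\in(0,1)$, conditions \eqref{D2} and \eqref{D1} are equivalent to $\sum_k\omega(r^k)^2<\infty$ and $\sum_k\omega(r^k)<\infty$ respectively.

\section{The spectral root}

If $x=\sum x_j$ is a finite sum of eigenvectors with eigenvalues $\lambda_j$, then the step function $u(t)=\sum_{\lambda_j<t}x_j$ satisfies $Tu'=0$. We shall solve this equation for arbitrary $x$. For $v\in L^2_{\rm loc}=L^2_{\rm loc}(\R;\cH)$ we define $Tv'$ as the distribution $(Tv)'-T'v$.

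\begin{lem}\label{energy}
Let $v,g\in L^2_{\rm loc}$ and $Tv'=g$. Then $v$ is constant on each open interval in $\rho(T)$ on which $g=0$. If $r<s$ and $v$ is constant near $r$ and near $s$, then
\begin{equation}\label{en}
\langle T(s)v(s),v(s)\rangle-\langle T(r)v(r),v(r)\rangle=\int_r^s\big(\langle T'v,v\rangle+2\Re\langle g,v\rangle\big)\,dt.
\end{equation}
In particular, if $v$ has compact support, then
\begin{equation}\label{apriori}
\|v\|_{L^2}\le2m^{-1}\|Tv'\|_{L^2}.
\end{equation}
\end{lem}
\begin{proof}
The function $Tv$ is locally absolutely continuous with derivative $T'v+g$. Hence $v=T^{-1}(Tv)$ satisfies $v'=T^{-1}g$ on $\rho(T)$, which proves the first assertion. Let $j_\eps$ be a standard mollifier and $v_\eps=j_\eps*v$. Then
\[
T(t)v_\eps'(t)-(j_\eps*g)(t)=\int j_\eps'(t-\tau)\big(T(t)-T(\tau)\big)v(\tau)\,d\tau+(j_\eps*T'v)(t).
\]
Since $T$ is Lipschitz, the right-hand side defines operators on $L^2$ which are bounded uniformly in $\eps$. They tend to zero on smooth compactly supported functions, and so on all of $L^2$. As their kernels are supported in $|t-\tau|\le\eps$, we get $Tv_\eps'\to g$ in $L^2_{\rm loc}$. Integrating $\langle Tv_\eps,v_\eps\rangle'$ over $[r,s]$ and letting $\eps\to0$ gives \eqref{en}, and \eqref{apriori} follows.
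\end{proof}

\begin{prop}\label{exist}
For each $x\in\cH$ there is a unique $u_x\in L^2_{\rm loc}$ such that $Tu_x'=0$, $u_x=0$ near $-\infty$, and $u_x=x$ near $+\infty$. For a compact interval $J$ let $\cH_J=\{x:\supp u_x'\subset J\}$. Then $\cH_{[\alpha,\beta]}=\cH$, and
\begin{equation}\label{local}
\int_J\|u_x\|^2\,dt\le m^{-2}|J|\,\|x\|^2\qquad(x\in\cH_J).
\end{equation}
\end{prop}
\begin{proof}
Uniqueness follows from \eqref{apriori}. For $p\in C_c^1(\R;\cH)$, integration by parts gives $\Re\int\langle(Tp)',p\rangle=\frac12\int\langle T'p,p\rangle$, so that $\|p\|_{L^2}\le2m^{-1}\|(Tp)'\|_{L^2}$. Let $\theta$ be a smooth function which equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, and let $g=\theta'Tx$. The functional $(Tp)'\mapsto\int\langle p,g\rangle$ is bounded on a subspace of $L^2$. Hence there is $v\in L^2$ with $\int\langle(Tp)',v\rangle=\int\langle p,g\rangle$ for all $p$, that is, $Tv'=-g$. By Lemma \ref{energy}, $v$ is constant near $\pm\infty$, and so it vanishes there. We take $u_x=v+\theta x$. The same lemma shows that $\supp u_x'\subset\sigma(T)$.

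Now let $x\in\cH_J$ with $J=[r,s]$. Apply \eqref{en} to $u_x$ and to $x-u_x$ on larger intervals which shrink to $J$. This gives
\[
\langle T(s)x,x\rangle=\int_J\langle T'u_x,u_x\rangle,\qquad-\langle T(r)x,x\rangle=\int_J\langle T'(x-u_x),x-u_x\rangle\ge0.
\]
Adding, we obtain $m\int_J\|u_x\|^2\le\langle(T(s)-T(r))x,x\rangle\le m^{-1}|J|\|x\|^2$.
\end{proof}

The map $x\mapsto u_x$ is linear, and $u_x=1_{(\lambda,\infty)}x$ if $T(\lambda)x=0$. For a $C^1$ function $F$ with scalar or operator values we define the integral of $F$ against $du_x$ by
\begin{equation}\label{Phi}
\Phi(F)x=F(s)x-\int_r^sF'(t)u_x(t)\,dt,\qquad x\in\cH_{[r,s]}.
\end{equation}
This does not depend on the choice of $[r,s]$. By \eqref{local},
\begin{equation}\label{calc}
\|\Phi(F)x\|\le\Big(\max_J\|F\|+m^{-1}|J|\max_J\|F'\|\Big)\|x\|\qquad(x\in\cH_J).
\end{equation}

\begin{prop}\label{mult}
We have $\Phi(T)=0$. If $f$ is a scalar $C^1$ function, then $\Phi(Ff)=\Phi(F)\Phi(f)$ and $\Phi(f)\cH_J\subset\cH_J$. If moreover $\supp f\subset J$, then $\Phi(f)\cH\subset\cH_J$.
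\end{prop}
\begin{proof}
The first assertion follows by integrating $(Tu_x)'=T'u_x$. Put
\[
w(t)=f(t)u_x(t)-\int_{-\infty}^tf'u_x.
\]
The product rule gives $(Tw)'=T'w$. Also $w=0$ near $-\infty$ and $w=\Phi(f)x$ near $+\infty$. Hence $w=u_{\Phi(f)x}$. The inclusions follow because $w'=fu_x'$. Inserting $w$ in \eqref{Phi} and integrating by parts gives $\Phi(F)\Phi(f)x=\Phi(Ff)x$.
\end{proof}

We call $Z=\Phi(t)$ the \emph{spectral root} of $T$, and write $f(Z)=\Phi(f)$ for scalar $f$. Taking $f(t)=(z-t)^{-1}$ on $[\alpha,\beta]$ shows that $\sigma(Z)\subset[\alpha,\beta]$. By polynomial approximation in $C^1[\alpha,\beta]$, the notation agrees with the usual one for entire $f$. It also agrees with the spectral theorem whenever $Z$ is self-adjoint in an equivalent inner product.

For $\tau\in\R$ put
\[
\langle x,y\rangle_\tau=\langle T'(\tau)x,y\rangle,\qquad A_\tau=\tau-T'(\tau)^{-1}T(\tau).
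\]
The norms $\|\cdot\|_\tau$ are uniformly equivalent to $\|\cdot\|$, and $A_\tau$ is self-adjoint with respect to $\langle\cdot,\cdot\rangle_\tau$. We have
\begin{equation}\label{taylor}
T(t)=T'(\tau)(t-A_\tau)+R_\tau(t),\qquad R_\tau(\tau)=0,\quad\|R_\tau'(t)\|\le\omega(|t-\tau|).
\end{equation}

\begin{lem}\label{tangent}
Let $x\in\cH_{[\tau-h,\tau+h]}$. Then $\|(Z-A_\tau)x\|\lesssim h\omega(h)\|x\|$. If $f(t)=g((t-\tau)/h)$ with $g\in C_c^\infty(\R)$, and $g(s)=\int\hat g(\xi)e^{i\xi s}\,d\xi$, then
\[
\|f(Z)x-f(A_\tau)x\|\lesssim\omega(h)\|x\|\int(1+\xi^2)|\hat g(\xi)|\,d\xi.
\]
\end{lem}
\begin{proof}
From $\Phi(T)=0$ and \eqref{taylor} we get $T'(\tau)(Z-A_\tau)=-\Phi(R_\tau)$, and \eqref{calc} gives the first estimate. With $X=(Z-\tau)/h$ and $Y=(A_\tau-\tau)/h$ we have
\[
e^{i\xi X}x-e^{i\xi Y}x=i\int_0^\xi e^{i(\xi-\eta)Y}(X-Y)e^{i\eta X}x\,d\eta.
\]
The vector $e^{i\eta X}x$ lies in $\cH_{[\tau-h,\tau+h]}$, and by \eqref{calc} its norm is $\lesssim(1+|\eta|)\|x\|$. The operators $e^{i\eta Y}$ are unitary for $\|\cdot\|_\tau$. By the first estimate, the left-hand side has norm $\lesssim(1+\xi^2)\omega(h)\|x\|$. Now integrate against $\hat g$.
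\end{proof}

\section{Factorisation and completeness}

In this section we assume \eqref{stand} and \eqref{D2}. Constants may also depend on $\beta-\alpha$, but not on the point $\tau\in\R$. For $k\ge0$ put
\[
\omega_k=\omega(2^{-k}),\qquad\chi_k(t)=\chi(2^k(t-\tau)),\qquad\psi_k=\chi_k-\chi_{k+1}.
\]
Then $\psi_k\ge0$, and $\psi_k(t)\ne0$ only if $2^{-k-2}<|t-\tau|<2^{-k}$. We begin with an estimate of Littlewood--Paley type.

\begin{lem}\label{LP}
For all $x\in\cH$,
\[
\sup_N\|\chi_N(Z)x\|^2+\sum_{k\ge0}\|\psi_k(Z)x\|^2\lesssim\|x\|^2.
\]
\end{lem}
\begin{proof}
Let $n<N$. Put $f_k=\psi_k$ for $n\le k<N$ and $f_N=\chi_N$; all indices below run from $n$ to $N$. Then $\sum f_k=\chi_n$, $\sum f_k^2\le1$, and $f_jf_k=0$ for $|j-k|\ge2$. Suppose first that $\chi_n(Z)x=x$, so that $x=\sum x_k$ with $x_k=f_k(Z)x$. We claim that
\begin{equation}\label{claim}
\sum_j\|(f_j(Z)-f_j(A_\tau))x_k\|^2\lesssim\omega_k^2\|x_k\|^2.
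\end{equation}
The terms with $|j-k|\le2$ are covered by Lemma \ref{tangent} with $h=2^{-k}$, since only finitely many functions $g$ occur. For the other terms let $g_k=\sum_{|i-k|\le1}f_i$. Then $g_kf_k=\chi_nf_k$, so $g_k(Z)x_k=x_k$. If $|j-k|\ge3$, then $f_jg_k=0$, and therefore
\[
f_j(Z)x_k=0,\qquad f_j(A_\tau)x_k=f_j(A_\tau)\big(g_k(Z)-g_k(A_\tau)\big)x_k.
\]
Since $\sum_j\|f_j(A_\tau)y\|_\tau^2\le\|y\|_\tau^2$ for all $y$, another use of Lemma \ref{tangent} proves \eqref{claim}.

Let $Q^2=\sum\|x_j\|^2$. We have $x_j=f_j(A_\tau)x+\sum_k(f_j(Z)-f_j(A_\tau))x_k$. Minkowski's inequality and \eqref{claim} give
\[
Q\lesssim\|x\|+\sum_k\omega_k\|x_k\|\le\|x\|+\Big(\sum_{k\ge n}\omega_k^2\Big)^{1/2}Q.
\]
By \eqref{D2} we can fix $n$, independently of $N$ and $\tau$, so that the last term is absorbed. Thus $Q\lesssim\|x\|$.

For general $x$, apply this to $\chi_{n+1}(Z)x$ and note that $f_k\chi_{n+1}=f_k$ for $k\ge n+2$. The operators $\chi_k(Z)$ with $k\le n+2$ are bounded by \eqref{calc}, which accounts for the remaining terms.
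\end{proof}

\begin{thm}\label{factor}
There is a norm continuous function $W$ with invertible values such that $T(\tau)=W(\tau)(\tau-Z)$ for all $\tau\in\R$. In particular, $\sigma(Z)=\sigma(T)$ and $\Ker(\tau-Z)=\Ker T(\tau)$.
\end{thm}
\begin{proof}
Put
\[
G_N(t)=(1-\chi_N(t))\frac{R_\tau(t)}{t-\tau},\qquad W_N(\tau)=T'(\tau)+\Phi(G_N).
\]
As an element of $C^1[\alpha,\beta]$, the function $G_N$ depends continuously on $\tau$. Hence $W_N$ is norm continuous. We have $G_{k+1}-G_k=G_{k+2}\psi_k$. For $|t-\tau|\le2^{-k}$, \eqref{taylor} gives $\|G_{k+2}(t)\|\lesssim\omega_k$ and $\|G_{k+2}'(t)\|\lesssim2^k\omega_k$. By \eqref{calc} and Lemma \ref{LP}, for $N'>N$,
\[
\|W_{N'}(\tau)x-W_N(\tau)x\|\lesssim\sum_{k\ge N}\omega_k\|\psi_k(Z)x\|\lesssim\Big(\sum_{k\ge N}\omega_k^2\Big)^{1/2}\|x\|.
\]
So $W_N$ converges uniformly to a norm continuous function $W$. Proposition \ref{mult} gives
\[
W_N(\tau)(Z-\tau)=\Phi\big(T-T(\tau)-\chi_NR_\tau\big)=-T(\tau)-\Phi(\chi_NR_\tau).
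\]
Since $\chi_NR_\tau\to0$ in $C^1$, we obtain $T(\tau)=W(\tau)(\tau-Z)$.

Next we show that each $W(\tau)^*$ is bounded below. Suppose that $\|y_n\|=1$ and $W(\tau)^*y_n\to0$. Then $T(\tau)y_n=(\tau-Z^*)W(\tau)^*y_n\to0$. Choose positive $h_n\to0$ with $h_n\ge\|T(\tau)y_n\|$. Let $\theta_n$ be the continuous function which rises linearly from $0$ to $1$ on $[\tau,\tau+h_n]$ and is constant on either side. By \eqref{apriori},
\[
\|u_{y_n}-\theta_ny_n\|_{L^2}\lesssim\|\theta_n'Ty_n\|_{L^2}\lesssim h_n^{1/2}.
\]
Thus $u_{y_n}-1_{(\tau,\infty)}y_n\to0$ in $L^2$. Since $G_N(\tau)=0$, formula \eqref{Phi} shows that $\Phi(G_N)y_n\to0$ for each $N$. Therefore $W(\tau)y_n-T'(\tau)y_n\to0$. This is impossible, because $\langle W(\tau)y_n,y_n\rangle\to0$ and $T'(\tau)\ge m$.

The set of $\tau$ for which $W(\tau)^*$ is invertible is open and contains $(-\infty,\alpha)$. It is also closed, since a norm limit of invertible operators which is bounded below is invertible. Hence it is all of $\R$.
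\end{proof}

\begin{thm}\label{complete}
If $\sigma(T)$ is countable, then the eigenvectors of $T$ are complete in $\cH$.
\end{thm}
\begin{proof}
Suppose that $x\ne0$ is orthogonal to all eigenvectors. The function $g(t)=\langle u_x(t),x\rangle$ is not constant, so $\supp g'$ is a non-empty compact subset of $\sigma(T)$. Being countable, it has an isolated point $\tau$. Near $\tau$ the function $g$ is a step function with a jump $d\ne0$. By \eqref{Phi}, the vectors $z_N=\chi_N(Z)x$ satisfy $\langle z_N,x\rangle=d$ for large $N$. They are bounded by Lemma \ref{LP}, and $\|(Z-\tau)z_N\|\lesssim2^{-N}\|z_N\|$ by \eqref{calc}. A weak limit point $z$ therefore satisfies $T(\tau)z=0$ and $\langle z,x\rangle=d$, a contradiction.
\end{proof}

\begin{cor}\label{schauder}
Suppose that $T(t)$ is Fredholm for $t\ne t_0$ and that $T(t_0)$ is injective. List orthonormal bases of the eigenspaces one after another, in order of non-increasing distance of the eigenvalue from $t_0$. The resulting sequence is a Schauder basis of $\cH$.
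\end{cor}
\begin{proof}
The spectrum of $Z$ is real and $t-Z$ is Fredholm for $t\ne t_0$, so $\sigma(T)\setminus\{t_0\}$ consists of isolated eigenvalues of finite multiplicity. The sequence is complete by Theorem \ref{complete}. For $\tau\in\rho(T)$ let $E_\tau x=u_x(\tau)$. This operator fixes the eigenvectors with eigenvalue below $\tau$ and annihilates the others. Each partial sum operator has the form $E_{\tau_1}+1-E_{\tau_2}+P(E_{\tau_3}-E_{\tau_4})$ with an orthogonal projection $P$. It therefore suffices to bound $E_\tau$ uniformly.

Choose $e\in C_c^\infty(-2,-\frac18)$ with $0\le e\le1$ and $e=1$ on $[-1,-\frac14]$. Put $e_k(t)=e(2^k(t-\tau))$ and $x_k=\psi_k(Z)x$. For large $N$, \eqref{Phi} gives
\[
E_\tau x=\Phi\big((1-\chi_N)1_{(-\infty,\tau)}\big)x=\Phi\big((1-\chi_0)1_{(-\infty,\tau)}\big)x+\sum_{k<N}e_k(Z)x_k.
\]
The first term on the right is bounded by \eqref{calc}. By Lemma \ref{tangent}, the sum differs from $\sum e_k(A_\tau)x_k$ by $O(\sum\omega_k\|x_k\|)$. Since $\sum e_k^2\le4$, we have $\|\sum e_k(A_\tau)x_k\|_\tau^2\le4\sum\|x_k\|_\tau^2$. Lemma \ref{LP} now gives $\|E_\tau x\|\lesssim\|x\|$.
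\end{proof}

\section{Riesz bases}

Under the stronger condition \eqref{D1}, the inner products $\langle\cdot,\cdot\rangle_\tau$ can be assembled into a single one which makes $Z$ self-adjoint.

\begin{thm}\label{riesz}
Assume \eqref{stand} and \eqref{D1}. Then $Z$ is self-adjoint with respect to an inner product $q$ which is equivalent to the original one. If $\sigma(T)$ is countable, then any union of orthonormal bases of the eigenspaces of $T$ is a Riesz basis of $\cH$.
\end{thm}
\begin{proof}
Fix a real $\phi\in C_c^\infty(-1,1)$ with $\int\phi^2=1$. Put $\phi_{h,\tau}(t)=h^{-1/2}\phi((t-\tau)/h)$ and
\[
q_h(x,y)=\int_\R\langle\phi_{h,\tau}(Z)x,\phi_{h,\tau}(Z)y\rangle_\tau\,d\tau,\qquad q_h[x]=q_h(x,x).
\]
If $x\in\cH_J$, only those $\tau$ within distance $h$ of $J$ contribute, and
\begin{equation}\label{repro}
x=\int\phi_{h,\tau}(Z)^2x\,d\tau.
\end{equation}
Together with \eqref{calc} and the Cauchy--Schwarz inequality, this shows that
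\begin{equation}\label{equiv}
q_h[x]\asymp\|x\|^2\qquad(x\in\cH_J),
\end{equation}
with constants which depend only on $m$, $h$ and $|J|$.

We now compare neighbouring scales. Let $y\in\cH_{[\tau-h,\tau+h]}$ and $h/2\le k\le2h$. Put $f=\phi_{k,\nu}$ and $w=f(Z)y$. Then $w\in\cH_{[\tau-h,\tau+h]}$ and $\|w\|\lesssim h^{-1/2}\|y\|$, and $w=0$ unless $|\nu-\tau|\le3h$. As $f(A_\tau)$ is self-adjoint for $\langle\cdot,\cdot\rangle_\tau$,
\[
\|w\|_\tau^2-\langle y,f(Z)^2y\rangle_\tau=\langle(f(Z)-f(A_\tau))y,w\rangle_\tau+\langle y,(f(A_\tau)-f(Z))w\rangle_\tau.
\]
By Lemma \ref{tangent} the right-hand side is $O(h^{-1}\omega(h))\|y\|^2$, uniformly in $\nu$. Integrating in $\nu$ and using \eqref{repro}, we obtain
\begin{equation}\label{step}
\int\|\phi_{k,\nu}(Z)y\|_\tau^2\,d\nu=\big(1+O(\omega(h))\big)\|y\|_\tau^2.
\end{equation}

Let $x\in\cH$ and $x_{\tau,\nu}=\phi_{h,\tau}(Z)\phi_{h/2,\nu}(Z)x$. Apply \eqref{step} first to $y=\phi_{h,\tau}(Z)x$, and then, with the roles of the two scales exchanged, to $y=\phi_{h/2,\nu}(Z)x$. This gives
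\begin{align*}
\iint\|x_{\tau,\nu}\|_\tau^2\,d\nu\,d\tau&=\big(1+O(\omega(h))\big)q_h[x],\\
\iint\|x_{\tau,\nu}\|_\nu^2\,d\tau\,d\nu&=\big(1+O(\omega(h))\big)q_{h/2}[x].
\end{align*}
We have $x_{\tau,\nu}=0$ unless $|\tau-\nu|\le2h$, and in that case the two integrands agree up to a factor $1+O(\omega(h))$. Hence, for small $h$,
\[
q_{h/2}[x]=\big(1+O(\omega(h))\big)q_h[x].
\]
By \eqref{D1} there is an $h_0>0$, depending only on $m$ and $\omega$, such that $q=\lim_nq_{2^{-n}h_0}$ exists and
\begin{equation}\label{qq}
\tfrac12q_{h_0}[x]\le q[x]\le2q_{h_0}[x].
\end{equation}
By \eqref{equiv}, $q$ is an equivalent inner product. With $y_\tau=\phi_{h,\tau}(Z)x$, Lemma \ref{tangent} gives
\[
|\Im q_h(Zx,x)|=\Big|\int\Im\langle(Z-A_\tau)y_\tau,y_\tau\rangle_\tau\,d\tau\Big|\lesssim h\omega(h)q_h[x].
\]
Letting $h=2^{-n}h_0\to0$, we see that $Z$ is self-adjoint for $q$.

Since \eqref{D1} implies \eqref{D2}, Theorem \ref{factor} applies. If $\sigma(T)=\sigma(Z)$ is countable, then $\cH$ is the $q$-orthogonal sum of the spaces $\Ker T(\lambda)$, and the last assertion follows.
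\end{proof}

\begin{cor}\label{localcor}
Let $T\in C^{1,\omega}$ satisfy \eqref{VM} on $[\alpha,\beta]$, where $\omega$ satisfies \eqref{D1}. Suppose that $T(\alpha)$ and $T(\beta)$ are invertible and that $\sigma(T)$ is countable. Then any union of orthonormal bases of the eigenspaces is a Riesz basis of its closed span $\cH_0$, and
\[
\cH=\cL_{(0,\infty)}(T(\alpha))\dotplus\cH_0\dotplus\cL_{(-\infty,0)}(T(\beta)).
\]
\end{cor}
\begin{proof}
By Lemma \ref{finsler} we may assume that $T'\gg0$. For $s>0$ put
\[
T(\beta+s)=T(\beta)+s+g(s)(T'(\beta)-1),
\]
where $g$ is smooth, $g(0)=0$, $g'(0)=1$, $-\eps\le g'\le1$, and $g=0$ on $[\eps,\infty)$. For small $\eps$ we have $T'\gg0$, and both $T(\beta+s)$ and $T(\beta)+s$ are invertible for $0\le s\le\eps$. Extend $T$ to the left of $\alpha$ in the same way, and apply Theorems \ref{factor} and \ref{riesz}. Then $\cH$ is the direct sum of the spectral subspaces of $Z$ for $(-\infty,\alpha)$, $(\alpha,\beta)$ and $(\beta,\infty)$. The middle one is $\cH_0$ and has the stated basis.

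Since $u_{f(Z)x}'=fu_x'$, the third subspace consists of those $x$ with $\supp u_x'\subset(\beta+\eps,\infty)$. By the uniqueness in Proposition \ref{exist}, this set depends only on the restriction of $T$ to $(\beta+\eps,\infty)$. It is thus the same as for the function $T(\beta)+t-\beta$. The spectral root of that function is $\beta-T(\beta)$, by Proposition \ref{mult}, so the subspace is $\cL_{(-\infty,0)}(T(\beta))$. The first subspace is identified in the same way.
\end{proof}

\section{Necessity of the two conditions}

Both constructions use the following observation. Let $h_k=r^k$ with $0<r<1$, and let $R_k$, $k\ge1$, be smooth operator functions on $\R$. Suppose that the sets $\{R_k'\ne0\}$ are pairwise disjoint and that
\begin{equation}\label{glue}
\sup_t\|R_k^{(j)}(t)\|\le\delta h_k^{1-j}\omega(h_k),\qquad j=0,1,2.
\end{equation}
Then $R=\sum R_k$ converges in $C^1$, and $\|R'\|\le\delta\omega(1)$. By concavity,
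\[
\|R_k'(t)-R_k'(s)\|\le\delta\omega(h_k)\min\{2,|t-s|/h_k\}\le2\delta\omega(|t-s|).
\]
At most two indices contribute for given $t$ and $s$, so $\|R'(t)-R'(s)\|\le4\delta\omega(|t-s|)$.

We call a $C^1$ function $T$ on $[-1,1]$ \emph{elementary} if it has the following properties: $T(-1)\ll0\ll T(1)$; $\|T'-1\|\le\frac12$; each $T(t)-t$ is compact; and the eigenvalues of $T$ are simple and form a positive sequence tending to $0$. Such a function is admissible, has countable spectrum, and satisfies all the hypotheses of the conjecture in Section 1.

\begin{prop}\label{ex1}
If \eqref{D2} fails, then there is an elementary $T\in C^{1,\omega}$ whose eigenvectors are not complete and which has no factorisation \eqref{fact}.
\end{prop}
\begin{proof}
Let $\{e_k\}_{k\ge1}$ be an orthonormal basis. Put $\lambda_k=4^{-k}$, $Ae_k=\lambda_ke_k$ and $\eps_k=\eta\omega(\lambda_k)$, where $\eta>0$ is small. Then $\sum\eps_k^2=\infty$. Define $r_1=1$ and $r_{k+1}=r_k(1+\eps_k^2)^{-1/2}$. Then $r_k\to0$ and $\eps_k^2r_{k+1}^2=r_k^2-r_{k+1}^2$. Consequently
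\[
y=\sum_{j\ge1}\eps_jr_{j+1}e_j\qquad\text{and}\qquad w_k=\frac1{r_{k+1}}\sum_{j>k}\eps_jr_{j+1}e_j
\]
are unit vectors, and $\langle w_k,y\rangle=r_{k+1}$. All the vectors $x_k=e_k-\eps_kw_k$ are therefore orthogonal to $y$. We shall make them the eigenvectors of $T$.

Let $z_k=\eps_k(\lambda_k-A)w_k$. Then $\|z_k\|\le\eps_k\lambda_k$ and $\langle x_k,z_k\rangle$ is real. The operator
\[
B_kx=\langle x,e_k\rangle z_k+\langle x,z_k\rangle e_k-\langle x_k,z_k\rangle\langle x,e_k\rangle e_k
\]
is self-adjoint, with $\|B_k\|\le3\eps_k\lambda_k$ and $B_kx_k=z_k=-(\lambda_k-A)x_k$. Put
\[
T(t)=t-A+\sum_k\chi\big(4(t-\lambda_k)/\lambda_k\big)B_k.
\]
The terms of the sum are supported in the disjoint intervals $I_k=[\frac34\lambda_k,\frac54\lambda_k]$, and they satisfy \eqref{glue} with $h_k=\lambda_k$ and $\delta=O(\eta)$. For small $\eta$ we thus have $T\in C^{1,\omega}$, $\|T'-1\|\le\frac12$ and $\|B_k\|<\lambda_k/2$. Moreover, $T(\lambda_k)x_k=0$.

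Outside the intervals $I_k$, the operator $T(t)=t-A$ is injective. For $t\in I_k$, the form of $T(t)$ is negative definite on the span of $\{e_j\}_{j<k}$ and uniformly positive on the closed span of $\{e_j\}_{j>k}$. Hence only the $k$-th min-max value of $T(t)$ can vanish. This value is strictly increasing in $t$. So $\lambda_k$ is the only eigenvalue in $I_k$, and it is simple. Thus $T$ is elementary, and $y$ is orthogonal to all its eigenvectors.

Suppose that \eqref{fact} holds. Then $Zx_k=\lambda_kx_k$ and $W(0)Z=A$, so
\[
W(0)x_k=e_k-\eps_k\lambda_k^{-1}Aw_k.
\]
The matrix with columns $\eps_k\lambda_k^{-1}Aw_k$ has $(j,k)$ entry at most $4^{k-j}$ in modulus for $j>k$, and zero otherwise. Its norm is at most $1/3$. Hence $\{W(0)x_k\}$ is a Riesz basis of $\cH$. As $W(0)$ is invertible, $\{x_k\}$ is complete, a contradiction.
\end{proof}

\begin{prop}\label{ex2}
If \eqref{D1} fails, then there is an elementary $T\in C^{1,\omega}$ which has no Riesz basis of eigenvectors.
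\end{prop}
\begin{proof}
Let $h_k=8^{-k}$ and $\eps_k=\sin\theta_k=\eta\omega(h_k)$, where $\eta>0$ is small. Then $\sum\eps_k=\infty$. Define
\[
N_k(\xi)=\begin{pmatrix}\cos\theta_k&\xi\eps_k\\\xi\eps_k&-\cos\theta_k\end{pmatrix},\quad
f_k^{+}=\begin{pmatrix}\cos(\theta_k/2)\\\sin(\theta_k/2)\end{pmatrix},\quad
f_k^{-}=\begin{pmatrix}\sin(\theta_k/2)\\\cos(\theta_k/2)\end{pmatrix}.
\]
Then $N_k(\pm1)f_k^\pm=\pm f_k^\pm$ and $\langle f_k^+,f_k^-\rangle=\eps_k$.

Let $\Lambda=\{p,\dots,p'\}$ be a finite interval of positive integers. For a sequence of signs $s\in\{\pm1\}^\Lambda$ and $k\in\Lambda$ put
\[
\lambda_s^k=2h_p+\sum_{j=p}^ks_jh_j,\qquad\lambda_s=\lambda_s^{p'},\qquad g_k(t)=\sum_{s_p,\dots,s_k}s_k\,\chi\big(2(t-\lambda_s^k)/h_k\big).
\]
The cut-off function centred at $\lambda_s^k$ is supported within distance $h_k/2$ of that point, and equals $1$ within distance $h_k/4$. Its two successors, centred at $\lambda_s^k\pm h_{k+1}$, have disjoint supports which lie within distance $3h_k/16$ of $\lambda_s^k$. By induction, the terms of each $g_k$ have disjoint supports, $g_k(\lambda_s)=s_k$, and the sets $\{g_k'\ne0\}$ are pairwise disjoint.

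On $\bigotimes_{k\in\Lambda}\mathbb C^2$ define
\[
T_\Lambda(t)=t-2h_p-\sum_{k\in\Lambda}h_kN_k(g_k(t)),
\]
where $N_k$ acts on the $k$-th factor. The off-diagonal parts of the summands satisfy \eqref{glue} with $\delta=O(\eta)$. So $T_\Lambda\in C^{1,\omega}$ with a constant independent of $\Lambda$, and $\|T_\Lambda'-1\|\le\frac12$ for small $\eta$. The unit vectors $x_s=\bigotimes_kf_k^{s_k}$ form a basis and satisfy $T_\Lambda(\lambda_s)x_s=0$. The $2^{|\Lambda|}$ numbers $\lambda_s$ are distinct and lie in $[\frac67h_p,\frac{22}7h_p]$. Since the ordered eigenvalues of the matrix $T_\Lambda(t)$ increase strictly with $t$, the $\lambda_s$ are simple and there are no other eigenvalues. Finally,
\begin{equation}\label{prod}
\Big\|\sum_sx_s\Big\|^2=\prod_{k\in\Lambda}\|f_k^++f_k^-\|^2=\prod_{k\in\Lambda}(1+\eps_k)\cdot\sum_s\|x_s\|^2.
\end{equation}

Split the positive integers into consecutive finite intervals $\Lambda_i$ with $\sum_{k\in\Lambda_i}\eps_k\ge i$, and let $T=\bigoplus_iT_{\Lambda_i}$. Different blocks have disjoint spectra, and $\|T_\Lambda(t)-t\|\le\frac{22}7h_p<\frac12$. Hence $T$ is elementary and belongs to $C^{1,\omega}$. A complete system of eigenvectors contains a multiple of every $x_s$ from every block. By \eqref{prod} its normalisation has no upper Riesz bound.
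\end{proof}

We can now state the main results.

\begin{thm}\label{main1}
For a modulus $\omega$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\int_0^1\omega(h)^2\,dh/h<\infty$.
\item[(ii)] Every admissible $T\in C^{1,\omega}$ has a factorisation \eqref{fact}.
\item[(iii)] Every admissible $T\in C^{1,\omega}$ with countable spectrum has a complete system of eigenvectors.
\end{enumerate}
\end{thm}
\begin{proof}
By Section 1.1 and Theorems \ref{factor} and \ref{complete}, (i) implies (ii) and (iii). If (i) fails, then both fail by Proposition \ref{ex1}.
\end{proof}

\begin{thm}\label{main2}
For a modulus $\omega$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\int_0^1\omega(h)\,dh/h<\infty$.
\item[(ii)] Every admissible $T\in C^{1,\omega}$ has a factorisation \eqref{fact} with $Z$ similar to a self-adjoint operator.
\item[(iii)] Every admissible $T\in C^{1,\omega}$ with countable spectrum has a Riesz basis of eigenvectors.
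\end{enumerate}
\end{thm}
\begin{proof}
By Section 1.1 and Theorems \ref{factor} and \ref{riesz}, (i) implies (ii). The spectral theorem shows that (ii) implies (iii), and Proposition \ref{ex2} shows that (iii) implies (i).
\end{proof}

\begin{rem}
If \eqref{D2} holds and \eqref{D1} fails, then by Corollary \ref{schauder} the eigenvectors in Proposition \ref{ex2} form a conditional basis.
\end{rem}

\section{Unbounded problems}

In this section $A$ is a self-adjoint operator in an infinite-dimensional space $\cH_1$. It is bounded from below and has compact resolvent. We denote its closed form by $\mathfrak t$, and equip $\cD=\Dom(|A|^{1/2})$ with the graph norm.

We first take the setting of \cite{S}. Let $C$ be self-adjoint in $\cH_2$ with $c=\max\sigma(C)<\infty$. Let $B$ be a closed densely defined operator from $\cH_2$ to $\cH_1$ with $\cD\subset\Dom(B^*)$. We assume either that $\Dom(B)\subset\Dom(C)$ is a core for $C$ (the top-dominant case), or that $\Dom(|C|^{1/2})\subset\Dom(B)$ (the diagonally-dominant case). The closure $\cM$ of $\left(\begin{smallmatrix}A&B\\B^*&C\end{smallmatrix}\right)$ is then self-adjoint. For $\lambda>c$ the Schur complement $S(\lambda)$ is the operator associated with the form
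\[
s_\lambda[x]=\mathfrak t[x]-\lambda\|x\|^2+\langle(\lambda-C)^{-1}B^*x,B^*x\rangle,\qquad x\in\cD.
\]
The spectrum of $\cM$ in $(c,\infty)$ is discrete, and for $\lambda>c$
\begin{equation}\label{kernel}
\Ker(\cM-\lambda)=\big\{(x,(\lambda-C)^{-1}B^*x)^T:x\in\Ker S(\lambda)\big\};
\end{equation}
see \cite{EL}, \cite{KLT} and the account in \cite{S}. For bounded $C$, the assertions about $\cH_1$ in the next theorem follow from \cite[Corollaries 3.5 and 4.1]{S}.

\begin{thm}\label{block}
Let $c<\gamma\in\rho(\cM)$ and $\kappa=\dim\cL_{(-\infty,0)}(S(\gamma))$. Let $\{(x_n,y_n)^T\}$ be an orthonormal basis of $\cL_{(\gamma,\infty)}(\cM)$ consisting of eigenvectors, with eigenvalues $\lambda_n$. Then $\kappa<\infty$, and there are $\kappa$ vectors in $\cD$ which complete $\{x_n\}$ to a Riesz basis of $\cH_1$, and also complete $\{(1+|\lambda_n|)^{-1/2}x_n\}$ to a Riesz basis of $\cD$. In particular, $\cL_{(\gamma,\infty)}(\cM)$ is the graph of a bounded operator $K$ whose domain is closed and has codimension $\kappa$ in $\cH_1$.
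\end{thm}
\begin{proof}
In this proof constants may depend on $\cM$ and $\gamma$. After adding a constant to $\cM$ we may assume that $A\ge1$ and $c\ge0$, and we use the norm $\|x\|_\cD=\|A^{1/2}x\|$. The operator $D=B^*A^{-1/2}$ is bounded. Let $\beta=1/\gamma$ and
\begin{equation}\label{moeb}
T(t)=t-A^{-1}+t^2D^*(1-tC)^{-1}D,\qquad0\le t\le\beta.
\end{equation}
For $t>0$ we have $\langle T(t)A^{1/2}x,A^{1/2}x\rangle=t\,s_{1/t}[x]$, and so $\Ker T(t)=A^{1/2}\Ker S(1/t)$. For $\mu\le c$,
\[
\frac{d}{dt}\frac{t^2}{1-t\mu}=\frac{t(2-t\mu)}{(1-t\mu)^2}\ge0,\qquad0<\frac{d^2}{dt^2}\frac{t^2}{1-t\mu}=\frac2{(1-t\mu)^3}\le\frac2{(1-\beta c)^3}.
\]
By the spectral theorem, $T'\ge1$ and $T'$ is Lipschitz. The affine continuation of $T$ to $\R$ therefore satisfies \eqref{stand} and \eqref{D1}.

There is no spectrum in $(-\infty,0)$, and neither $0$ nor $\beta$ is an eigenvalue. The negative spectral subspace of $T(\beta)$ has dimension $\kappa$, which is finite because $T(\beta)\ge\beta-A^{-1}$. The eigenvalues of $T$ in $(\beta,\infty)$ correspond to the negative eigenvalues of $T'(\beta)^{-1/2}T(\beta)T'(\beta)^{-1/2}$, so their total multiplicity is $\kappa$.

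Let $Z$, $W$ and $q=\langle G\cdot,\cdot\rangle$ be given by Theorems \ref{factor} and \ref{riesz}. At $t=0$ we have $A^{-1}=W(0)Z$, so $Z$ is compact. The operator $GZ$ is self-adjoint and non-negative, and $\|GZw\|\asymp\|A^{-1}w\|$. Since the square root is operator monotone, it follows that $q(Zw,w)\asymp\|A^{-1/2}w\|^2$. The spaces $\Ker T(t)$ are mutually orthogonal both for $q$ and for $q(Z\cdot,\cdot)$. For finitely many vectors $z_t\in A^{-1/2}\Ker T(t)$ we therefore have
\[
\Big\|\sum z_t\Big\|_\cD^2\asymp\sum\|z_t\|_\cD^2,\qquad\Big\|\sum z_t\Big\|^2\asymp\sum\|z_t\|^2,\qquad\|z_t\|^2\asymp t\|z_t\|_\cD^2.
\]
Such sums are dense in $\cD$, and hence in $\cH_1$. For $\lambda>\gamma$ and $x\in\Ker S(\lambda)$, the last relation gives
\[
\|(\lambda-C)^{-1}B^*x\|\le\frac{\|D\|}{\lambda-c}\|x\|_\cD\lesssim\|x\|.
\]
By \eqref{kernel}, the $x_n$ with $\lambda_n=\lambda$ form a Riesz basis of $\Ker S(\lambda)$, with bounds independent of $\lambda$. Adjoining bases of the spaces $A^{-1/2}\Ker T(t)$, $t>\beta$, gives the two Riesz bases. Finally, the projection of $\cL_{(\gamma,\infty)}(\cM)$ to $\cH_1$ takes an orthonormal basis to a Riesz sequence, and so is bounded below. This proves the last assertion.
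\end{proof}

\begin{rem}
If $B=A^{1/2}$ and $C=-A$, then \eqref{moeb} has second derivative $2(1+tA)^{-3}$, which has no norm limit as $t\downarrow0$. Results for twice continuously differentiable functions would thus not suffice here.
\end{rem}

The next problem cannot in general be reduced to a bounded interval by the substitution $t=1/\lambda$. We use instead the fact that the constants in \eqref{qq} do not depend on $\beta-\alpha$.

\begin{thm}\label{potential}
Let $V:\R\to\cB(\cH_1)$ have self-adjoint values. Suppose that $V$ and $V'$ are bounded on $\R$, that $V'\le1-m$ for some $m>0$, and that $V\in C^{1,\omega}$ with $\omega$ satisfying \eqref{D1}. Then any union of orthonormal bases of the eigenspaces $\Ker(A+V(\lambda)-\lambda)$, $\lambda\in\R$, is a Riesz basis of $\cH_1$.
\end{thm}
\begin{proof}
Let $P_N$ be the orthogonal projection onto the span of the first $N$ eigenvectors of $A$. On $P_N\cH_1$ consider $T_N(t)=t-A-P_NV(t)$. These functions satisfy \eqref{stand} uniformly in $N$. Let $u_x$, $\Phi$, $Z$ and $q$ be the objects associated with $T_N$. We show that $q[x]\asymp\|x\|^2$, with constants which depend on $V$ but not on $N$.

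Let $\theta$ be as in the proof of Proposition \ref{exist}, and $v(t)=\theta(t-A)x$. By the spectral theorem, $v'$ and $(t-A)v'$ have $L^2$ norms $\lesssim\|x\|$. Hence so does $T_Nv'$, and \eqref{apriori} gives $\|u_x-v\|_{L^2}\lesssim\|x\|$. By \eqref{Phi},
\[
\phi_{h_0,\tau}(Z)x=\int\phi_{h_0,\tau}v'\,dt-\int\phi_{h_0,\tau}'(u_x-v)\,dt.
\]
Both terms are convolutions as functions of $\tau$. Young's inequality and \eqref{qq} give $q[x]\lesssim\|x\|^2$.

For the converse, write $x=\sum_{n\in\mathbb Z}w_n$, where $w_n$ is a sum of eigenvectors of $T_N$ with eigenvalues in $[n,n+1)$. By \eqref{equiv} and \eqref{qq}, $\sum\|w_n\|^2\lesssim\sum q[w_n]=q[x]$. The relation $\Phi(T_N)=0$ reads $A=Z-\Phi(P_NV)$, so \eqref{calc} gives $\|(A-n+i)w_n\|\lesssim\|w_n\|$. For $z\in\cH_1$ and $R\ge-\infty$ it follows that
\begin{equation}\label{tail}
\Big|\Big\langle\sum_{n\ge R}w_n,z\Big\rangle\Big|^2\lesssim q[x]\sum_{n\ge R}\|(A-n-i)^{-1}z\|^2.
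\end{equation}
The last sum, taken over all $n$, is $\lesssim\|z\|^2$. With $z=x$ we obtain $\|x\|^2\lesssim q[x]$.

Let $\nu_j(t)$ be the $j$-th eigenvalue of $A+V(t)$. The function $t-\nu_j(t)$ is continuous and increases at a rate of at least $m$. It has one zero $\lambda_j$, and the $\lambda_j$ are the eigenvalues of our problem, listed with multiplicity; they tend to infinity. The same description applies to the eigenvalues $\lambda_j^N$ of $T_N$. By the convergence of the Ritz method, $\lambda_j^N\ge\lambda_j$ and $\lambda_j^N\to\lambda_j$. Choose corresponding $q$-orthonormal eigenvectors $x_j^N$, $j\le N$. They form bases of $P_N\cH_1$ with Riesz bounds independent of $N$. For fixed $j$ the vectors $x_j^N$ and $Ax_j^N$ are bounded. Since $A$ has compact resolvent, we may pass to a subsequence along which $x_j^N\to x_j$ for every $j$. Then $(A+V(\lambda_j))x_j=\lambda_jx_j$, and $\{x_j\}$ is a Riesz sequence.

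Let $z$ be orthogonal to all $x_j$. Expand $x=P_Nz$ in the basis $\{x_j^N\}$ and take the inner product with $z$. For fixed $R\in\mathbb Z$, the terms with $\lambda_j^N<R$ involve a fixed finite set of indices and have bounded coefficients, so they tend to zero as $N\to\infty$. The other terms are estimated by \eqref{tail}. Letting $N\to\infty$ and then $R\to\infty$ gives $z=0$. Thus $\{x_j\}$ is a Riesz basis. It contains a basis of each eigenspace, and replacing these by orthonormal bases preserves the Riesz property.
\end{proof}

Theorem \ref{potential} applies, for example, to the Dirichlet problem $-\Delta u+V(\cdot,\lambda)u=\lambda u$ on a bounded domain in any dimension.

\section{An application in magnetohydrodynamics}

Let $\cM$ be the operator of \cite[Section 5]{S}, which governs the oscillations of a gravitating plasma layer. It is top-dominant, and its upper left entry is the Dirichlet operator
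\[
Ax=-\varrho^{-1}\big(\varrho(\upsilon_a^2+\upsilon_s^2)x'\big)'+k^2\upsilon_a^2x\qquad\text{in }L^2_\varrho(0,1).
\]
Here $\varrho$ is the density, $\upsilon_a$ and $\upsilon_s$ are the Alfv\'en and sound speeds, and $k$ is the length of the wave vector. We keep the hypotheses of \cite[Theorem 5.1]{S}; in particular, $\varrho$ and $\upsilon_a^2+\upsilon_s^2$ are positive and of class $C^2$ on $[0,1]$. Then $A$ has compact resolvent and $\cD=W_0^{1,2}(0,1)$. That theorem gives expansions in the first components of the eigenvectors which converge in $L^2_\varrho$. They also converge in the energy norm whenever the expanded function has finite energy.

\begin{thm}
In the notation of Theorem \ref{block}, the functions $(1+|\lambda_n|)^{-1/2}x_n$ form a Riesz basis of $\Dom(K)\cap W_0^{1,2}(0,1)$, which has codimension $\kappa$ in $W_0^{1,2}(0,1)$. For every function in this subspace, the expansion in $\{x_n\}$ converges unconditionally in $W^{1,2}(0,1)$, and hence uniformly on $[0,1]$.
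\end{thm}
\begin{proof}
The two Riesz bases in Theorem \ref{block} differ only by scalar factors, so an element of $\cD$ has the same expansion in both. It lies in $\Dom(K)$ exactly when the coefficients of the $\kappa$ adjoined vectors vanish. The last assertion follows from the embedding of $W^{1,2}(0,1)$ in $C[0,1]$.
\end{proof}

\end{document}
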